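\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bD}{\mathbf{D}}\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}\newcommand{\bG}{\mathbf{G}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}\newcommand{\bO}{\mathbf{O}}\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}\newcommand{\bR}{\mathbf{R}}\newcommand{\bU}{\mathbf{U}}
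\newcommand{\bV}{\mathbf{V}}\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}\newcommand{\bXi}{\bm{\Xi}}
\newcommand{\bff}{\mathbf{f}}\newcommand{\bg}{\mathbf{g}}\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}\newcommand{\bu}{\mathbf{u}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\tk}{\tilde\kappa}\newcommand{\hk}{\hat\kappa}
\newcommand{\Id}{\mathrm{Id}}\newcommand{\eps}{\varepsilon}
\newcommand{\toW}{\overset{W_2}{\longrightarrow}}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\spn}{sp}

\title{Approximate Message Passing for orthogonally invariant ensembles:\\
Spectral initialization at every signal strength and every eigenvector}
\author{Claude}
\date{Autonomous unpublished manuscript}

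\begin{document}
\maketitle

\begin{abstract}
We establish the state evolution of spectrally initialized Approximate Message Passing (AMP) in symmetric and rectangular spiked models with orthogonally invariant noise, for all signal strengths and any compactly supported noise spectrum. Earlier theorems for these algorithms required either large signals or non-negative free cumulants. The initialization may use any fixed number of sample eigenvectors, whether outlying, at an edge, or in the bulk. The signals may be super-critical, critical, sub-critical, or repeated. In the symmetric model the only restriction on the eigenvectors concerns eigenspaces whose dimension is proportional to that of the matrix, and it cannot be dropped.

For outlying eigenvectors, we extend the result to a class of delocalized noise matrices that are invariant only under signed permutations. As an application, the error formula for Bayes-OAMP holds down to the spectral threshold.
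\end{abstract}

\section{Introduction}

Approximate Message Passing (AMP) algorithms alternate multiplication by a random matrix with row-wise non-linearities, and subtract a linear correction that keeps the iterates asymptotically Gaussian. The recursion for these Gaussian laws, called state evolution, was first justified for Gaussian matrices \cite{Bol14,BM11}. For orthogonally invariant matrices, one may either use divergence-free non-linearities \cite{MP17,RSF19,Tak20} or build the correction from the free cumulants $\kappa_j$ of the limit spectrum \cite{OCW16,Fan22}.

These results need an initialization that is independent of the noise. In principal components analysis (PCA), one starts instead from eigenvectors of the data. For Gaussian noise this was analyzed by Montanari and Venkataramanan \cite{MoV21}. For orthogonally invariant noise with limit spectrum in $[\lambda_-,\lambda_+]$, Zhong, Wang, and Fan \cite[Theorem 3.3]{ZWF21} proved a state evolution for multivariate AMP started from $K$ sample eigenvectors. They assume that the signal eigenvalues $\theta_k$ are distinct, and that each selected one is super-critical and satisfies
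\begin{equation}\label{eq:large}
\frac{\max(|\lambda_+|,|\lambda_-|)}{|\theta_k|}+\sum_{j\ge1}\frac{|\kappa_j|}{|\theta_k|^j\iota^{j-1}}<1
\qquad\text{for some }\iota\in(0,1).
\end{equation}
Mondelli and Venkataramanan \cite{MV21} reached the spectral threshold in rank one, assuming $\kappa_j\ge0$ for all $j\ge2$. Each paper suggests that its extra hypothesis comes from the method of proof.

\subsection{Contributions}

We remove both hypotheses, and then also the restriction to super-critical signals.

\begin{enumerate}
\item The state evolution of \cite{ZWF21} holds for every super-critical signal and every noise spectrum (Corollary \ref{cor:leading}). The series that define its coefficients may diverge in this range, and are replaced by finite recursions.

\item The same formulas hold for arbitrary sample eigenvectors and arbitrary signal eigenvalues (Theorem \ref{thm:sym}). This covers critical, sub-critical, and repeated signals, outliers in spectral gaps, bulk eigenvectors, and noise that has its own outliers. One event of probability one serves for all choices of eigenvectors, so the choice may depend on the data.

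\item For outlying eigenvectors, orthogonal invariance can be weakened to signed-permutation invariance and delocalization (Theorem \ref{thm:univ}).
\end{enumerate}

The rectangular analogue of the first two items is Theorem \ref{thm:rec} in Appendix \ref{app:rec}.

The closest later work is by Chen, Liu, and Ma \cite{CLM25}. They avoid both hypotheses for a different, divergence-free algorithm, which extends that of \cite{DLM24}. Their setting is the rank-one rectangular model, initialized at outlying singular vectors, with a noise spectrum that has a H\"older density and no outliers. They write the outlier as a resolvent of the noise applied to the signal. We use this representation for Theorem \ref{thm:univ}, but it is unavailable at an edge or in the bulk. Spectral initialization for orthogonally invariant generalized linear models is studied in \cite{ZJVM26}.

Our proof uses the Haar conditioning technique of \cite{RSF19,Tak20}, and the reduction of AMP to trace-free polynomials of divergence-free vectors from \cite{DSL24,LM24}. Conditioning on eigenvectors, and the random rotation produced by repeated signals, appear for Gaussian noise in \cite{MoV21}. Section \ref{sec:idea} describes the additional steps.

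\paragraph{Notational conventions.}
Bold symbols have a diverging number of rows. We write $\bU\toW U$ if the empirical law of the rows of $\bU$ converges in Wasserstein-2 distance to the law of the column vector $U$. We write $\bU\simeq\bV$ if $n^{-1}\|\bU-\bV\|_F^2\to0$. Block matrices have $K\times K$ blocks $\Phi[r,s]$, indexed from $0$. The subscript $+$ selects the indices $\ge1$, so that $\Phi_+=(\Phi[r,s])_{r,s\ge1}$ and $\Phi_{+0}=(\Phi[r,0])_{r\ge1}$.

\section{Spectral initialization for the symmetric spiked model}\label{sec:sym}

Consider the model
\begin{equation}\label{eq:model}
\bX=\frac1n\bU_*S\bU_*^\top+\bW\in\RR^{n\times n},\qquad
S=\diag(\theta_1,\ldots,\theta_{K'}),\qquad \bU_*^\top\bU_*=n\,\Id,
\end{equation}
where $\theta_1,\ldots,\theta_{K'}$ are any fixed non-zero numbers.

\begin{assumption}\label{as:W}
$\bW=\bO^\top\bD\bO$, where $\bD$ is diagonal and $\bO$ is Haar-distributed and independent of $(\bD,\bU_*)$. Almost surely, $\|\bD\|\le C$ for a constant $C$ and all large $n$, the empirical spectrum of $\bD$ converges weakly to the law of a random variable $\Lambda$, and $\bU_*\toW U_*$.
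\end{assumption}

Let $G(z)=\EE[(z-\Lambda)^{-1}]$. The free cumulants of $\Lambda$ are the coefficients of the series $R(w)=\sum_{j\ge0}\kappa_{j+1}w^j$ determined by $G(R(w)+1/w)=w$ for small $w\neq0$.

\subsection{Preliminaries on sample eigenvectors}

Fix a sequence $d_n=o(n)$ with $d_n\ge K'$. Draw a uniformly random orthonormal basis in each eigenspace of $\bX$, and call their union the \emph{random eigenbasis}.

\begin{definition}\label{def:init}
An eigenvector of $\bX$ is \emph{admissible} if its eigenspace has dimension at most $d_n$, or if it is proportional to an element of the random eigenbasis. A \emph{spectral initialization} is a matrix $\bF_0\in\RR^{n\times K}$ with admissible columns such that
\[\bX\bF_0=\bF_0L_n\ \text{ with $L_n$ diagonal},\qquad \bF_0^\top\bF_0=n\,\Id.\]
Its overlap with the signal is $M_n=n^{-1}\bF_0^\top\bU_*\in\RR^{K\times K'}$.
\end{definition}

An eigenvalue of $\bX$ that is not an eigenvalue of $\bW$ has multiplicity at most $K'$, so its eigenvectors are all admissible. The pairs $(L_n,M_n)$ are bounded but need not converge, for instance when signals are repeated. We therefore work with their limit points.

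\begin{proposition}\label{prop:Theta}
Under Assumption \ref{as:W}, the following holds almost surely for every limit point $(L,M)$, where $L=\diag(\lambda_1,\ldots,\lambda_K)$ and $M$ has rows $m_k^\top$. If $m_k\ne0$, then $\EE[(\lambda_k-\Lambda)^{-2}]<\infty$ and $m_k=G(\lambda_k)Sm_k$. Hence there is an invertible $\Theta=\diag(\vartheta_1,\ldots,\vartheta_K)$ with
\begin{equation}\label{eq:Theta}
\Theta M=MS.
\end{equation}
Here $\vartheta_k=1/G(\lambda_k)$ if $m_k\ne0$, and $\vartheta_k$ may be any non-zero number if $m_k=0$.
\end{proposition}

\subsection{AMP algorithm}

Fix Lipschitz functions $u_t:\RR^{tK}\to\RR^K$, each with a bounded Borel version $(\partial_su_t)_{s<t}$ of its almost-everywhere Jacobian. Given $(L,M,\Theta)$ as above, set $\bU_0=\bF_0\Theta^{-1}$ and, for $t\ge1$,
\begin{equation}\label{eq:AMP}
\bU_t=u_t(\bF_0,\ldots,\bF_{t-1}),\qquad
\bF_t=\bX\bU_t-\sum_{s=0}^t\bU_sb_{ts}^\top,
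\end{equation}
where $u_t$ acts row-wise.

\paragraph{Debiasing coefficients.}
Define $K\times K$ matrices by
\begin{equation}\label{eq:kappa}
\begin{aligned}
\tk_1&=L-\Theta, & \tk_{s+1}&=(\tk_s-\kappa_s\Id)\Theta\quad(s\ge1),\\
\hk_2&=(\Id-MM^\top)\Theta^2, &\qquad \hk_{s+1}&=(\hk_s-\tk_s)\Theta\quad(s\ge2).
\end{aligned}
\end{equation}
By \eqref{eq:Theta}, $\Theta MM^\top=MSM^\top$ is symmetric. So $MM^\top$ commutes with $\Theta$, and all matrices in \eqref{eq:kappa} are symmetric and commute with $\Theta$. For a strictly block-lower-triangular matrix $\Phi$, put
\begin{equation}\label{eq:B}
B(\Phi)=\sum_{j\ge0}\Phi^j\cK_{j+1},\qquad \cK_s=\diag(\tk_s,\kappa_s\Id,\ldots,\kappa_s\Id).
\end{equation}
This is a finite sum. For $0\le s<r\le t$, let $\phi_t[r,s]$ be the average of $\partial_su_r(\bF_0,\ldots,\bF_{r-1})$ over the $n$ rows, and let all other blocks of $\phi_t$ be zero. We take $b_{ts}=B(\phi_t)[t,s]$.

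\paragraph{State evolution.}
Start from $\mu_0=M$ and $\Sigma_0=\Id-MM^\top$. Given $\mu_0,\ldots,\mu_{t-1}$ and $\Sigma_{t-1}$, let $(Z_0,\ldots,Z_{t-1})\sim\cN(0,\Sigma_{t-1})$ be independent of $U_*$, and set
\begin{equation}\label{eq:SE}
F_s=\mu_sU_*+Z_s\ \ (s<t),\qquad U_0=\Theta^{-1}F_0,\qquad U_s=u_s(F_0,\ldots,F_{s-1})\ \ (1\le s\le t).
\end{equation}
For $0\le r,s\le t$, let $\Delta_t[r,s]=\EE[U_rU_s^\top]$. Let $\Phi_t[r,s]=\EE[\partial_su_r(F_0,\ldots,F_{r-1})]$ for $s<r$, and zero otherwise. Define symmetric matrices $\Delta_t^{(j)}$ by
\[\Delta_t^{(j)}[0,0]=\hk_{j+2}\Theta^{-2},\qquad
\Delta_t^{(j)}[0,s]=\tk_{j+2}\Delta_t[0,s],\qquad
\Delta_t^{(j)}[r,s]=\kappa_{j+2}\Delta_t[r,s]\qquad(r,s\ge1).\]
The next parameters are
\begin{equation}\label{eq:Sigma}
\mu_t=\EE[U_tU_*^\top]\,S,\qquad
\Sigma_t=\sum_{i,j\ge0}\Phi_t^i\,\Delta_t^{(i+j)}\,(\Phi_t^\top)^j.
\end{equation}
Since $\Phi_t$ is block-lower-triangular, $\Sigma_{t-1}$ is the upper-left corner of $\Sigma_t$.

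\begin{assumption}\label{as:reg}
For each $t\le T$ and $s<t$, the discontinuity points of $\partial_su_t$ have probability zero under the law of $(F_0,\ldots,F_{t-1})$ in \eqref{eq:SE}.
\end{assumption}

This is automatic for continuously differentiable $u_t$.

\begin{theorem}\label{thm:sym}
Under Assumption \ref{as:W}, there is an event of probability one on which the following holds. Let $\bF_0$ be any spectral initializations with $(L_n,M_n)\to(L,M)$ along an infinite set of $n$. Let $\Theta$ be invertible and diagonal and satisfy \eqref{eq:Theta}. Let $T\ge1$, and suppose that Assumption \ref{as:reg} holds. Then $\Sigma_0,\ldots,\Sigma_T$ are positive semidefinite and, along this set,
\[(\bU_*,\bU_0,\ldots,\bU_{T+1},\bF_0,\ldots,\bF_T)\toW(U_*,U_0,\ldots,U_{T+1},F_0,\ldots,F_T).\]
The conclusion is unchanged if $L$, $\Theta$, and $\kappa_j$ are replaced in the algorithm by any quantities converging to them.
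\end{theorem}

The statement is read inductively: Assumption \ref{as:reg} up to step $t$ gives $\Sigma_t\succeq0$, which defines the law needed at step $t+1$. The algorithm itself does not use $M$.

We next specialize to the leading eigenvectors. Let $\lambda_\pm$ be the endpoints of $\supp\Lambda$, and let $G(\lambda_+)\in(0,\infty]$ be the limit from the right. Negative signals are handled by passing to $-\bX$.

\begin{corollary}\label{cor:leading}
Suppose also that the extreme eigenvalues of $\bW$ converge a.s.\ to $\lambda_\pm$. Order $\theta_1\ge\cdots\ge\theta_{K'}$. For $\theta_k>0$, let $\bff_k$ be orthogonal admissible eigenvectors of norm $\sqrt n$, where $\bff_k$ belongs to the $k$th largest eigenvalue of $\bX$. Theorem \ref{thm:sym} applies to any subset of them, with the following parameters.
\begin{enumerate}[label=(\alph*)]
\item If $\theta_k>1/G(\lambda_+)$, then $\lambda_k=G^{-1}(1/\theta_k)$ and $\vartheta_k=\theta_k$. Let $I=\{j:\theta_j=\theta_k\}$ and $\alpha_k^2=-1/(\theta_k^2G'(\lambda_k))$. The overlap matrix of $(\bff_i)_{i\in I}$ is $\alpha_kQ_n+o(1)$ on the columns $I$, with $Q_n$ orthogonal, and is $o(1)$ elsewhere. If these vectors come from the random eigenbasis, $Q_n$ converges in law to a Haar matrix.
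\item If $0<\theta_k\le1/G(\lambda_+)$, then $\lambda_k=\lambda_+$ and one may take $\vartheta_k=1/G(\lambda_+)$. The overlap of $\bff_k$ tends to zero, except possibly when some $\theta_j$ equals $1/G(\lambda_+)$ and $\EE[(\lambda_+-\Lambda)^{-2}]<\infty$.
\end{enumerate}
In particular, if the selected signals are simple and super-critical and the signs are chosen to make their overlaps non-negative, then $(L_n,M_n)$ converges along the full sequence. So \cite[Theorem 3.3]{ZWF21} holds without \eqref{eq:large}, with coefficients given by \eqref{eq:kappa}.
\end{corollary}

\begin{remark}
In \cite{ZWF21} the coefficients are defined as $\tk_s=\sum_j\kappa_{j+s}\Theta^{-j}$ and $\hk_s=\sum_j(j+1)\kappa_{j+s}\Theta^{-j}$. Under \eqref{eq:large} these satisfy \eqref{eq:kappa}, and \cite[Section 4.2]{ZWF21} uses that recursion to compute them. The series cannot serve on the whole super-critical range. For $\Lambda$ uniform on $\{\pm1\}$, every $\theta>0$ is super-critical, but $R(w)=(\sqrt{1+4w^2}-1)/(2w)$ has radius of convergence $1/2$. So the series diverge for $\theta<2$. Here $\kappa_4=-1$, so \cite{MV21} does not apply either. Theorem \ref{thm:sym} covers both outliers $(\theta\pm\sqrt{\theta^2+4})/2$, the smaller of which lies in the gap $(-1,1)$.
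\end{remark}

\begin{remark}
The bound $d_n=o(n)$ is sharp. An eigenspace of dimension at least $cn$ contains an eigenvector with at least $cn-1$ zero entries. Any limit of its eigenvalue is an atom of $\Lambda$, so its overlap vanishes by Proposition \ref{prop:Theta}. The state evolution would then give it the law $\cN(0,1)$, which has no atom at zero.
\end{remark}

\subsection{Universality}

\begin{assumption}\label{as:univ}
$\bW=\bm\Pi\bW_0\bm\Pi^\top$, where $\bm\Pi$ is a uniformly random signed permutation and $\bW_0,\bU_*$ are deterministic.
\begin{enumerate}[label=(\alph*)]
\item The empirical spectrum of $\bW_0$ converges weakly to a compactly supported $\Lambda$ with $\Var\Lambda>0$. The largest distance from an eigenvalue to $\supp\Lambda$ tends to zero.
\item For each $j\ge1$ and $\eps>0$, all entries of $\bW_0^j-n^{-1}\Tr(\bW_0^j)\,\Id$ are less than $n^{-1/2+\eps}$ in magnitude for all large $n$.
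\item $\bU_*$ converges to $U_*$ in Wasserstein-$p$ for every $p$, and $\EE e^{c\|U_*\|}<\infty$ for some $c>0$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:univ}
Proposition \ref{prop:Theta} and Theorem \ref{thm:sym} remain true with Assumption \ref{as:univ} in place of Assumption \ref{as:W}, for all limits $(L,M)$ with $\lambda_1,\ldots,\lambda_K\notin\supp\Lambda$.
\end{theorem}

This rests on the universality theorem of \cite{WZF24} for independent initializations. That paper suggests reaching spectral initializations through linear AMP steps, as in \cite{ZWF21}. Our argument does not need those steps to converge.

\subsection{Proof idea}\label{sec:idea}

The proofs in \cite{ZWF21,MV21} approximate the eigenvectors by linear AMP steps, and the extra hypotheses there make those steps converge. We instead condition on $\bO\bU_*$. This determines $\bO\bX\bO^\top$, and hence every eigenvector in the rotated coordinates, while $\bO$ stays uniform on the complement of the signal. Thus $\bF_0$ is a linear function of the signal plus an asymptotically Gaussian term, wherever its eigenvalues lie.

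Next, we subtract suitable multiples of $\bU_0$ from the later iterates. This removes the initialization from the recursion, and trace-free polynomials then show that all iterates are conditionally Gaussian. The covariance is found afterwards: symmetry of $\bW$ gives a Sylvester equation, and appending linear steps to the algorithm forces the solution to be \eqref{eq:Sigma}. Finally, concentration of Haar measure makes the convergence almost sure and uniform over initializations. The details are in Appendix \ref{app:sym}.

\section{Orthogonal AMP for Bayesian PCA}

The Bayes-OAMP algorithm of \cite{ZWF21} takes $u_t$ to be the posterior mean of $U_*$ given $(F_0,\ldots,F_{t-1})$. The AMP-AP algorithm of \cite{BCMS23} alternates such steps with identity steps $u_t=f_{t-1}$. In each symmetric experiment of \cite{ZWF21}, some selected signal is smaller than $\max|\lambda_\pm|$, so \eqref{eq:large} fails. The next result covers that range.

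\begin{corollary}
In the setting of Corollary \ref{cor:leading}, let all $K=K'$ signals be distinct and super-critical, with signs chosen as there, and let $U_*$ be bounded. Let each $u_t$ be a posterior mean or an identity step, with $\Sigma_{t-1}$ invertible at the posterior mean steps. At each posterior mean step, almost surely,
\[n^{-1}\|\bU_t-\bU_*\|_F^2\to\EE\Tr\Cov[U_*\mid F_0,\ldots,F_{t-1}].\]
These limits are non-increasing in $t$ and at most $\sum_k(1-\alpha_k^2)$, the error of optimally rescaled PCA.
\end{corollary}

\begin{proof}
Let $\mu$ stack $\mu_0,\ldots,\mu_{t-1}$. The posterior mean has Jacobian $\Cov[U_*\mid F_0,\ldots,F_{t-1}]\,\mu^\top\Sigma_{t-1}^{-1}$, which is bounded and continuous, so Theorem \ref{thm:sym} applies. Conditioning on more variables cannot increase the error, and the estimate $M^\top F_0$ has error $\sum_k(1-\alpha_k^2)$.
\end{proof}

\section{Conclusion}

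The state evolution of spectrally initialized AMP for orthogonally invariant noise needs no hypothesis on the signal strengths or on the signs of the free cumulants. The initialization enters only through its limiting eigenvalues and overlaps. Our results concern a fixed number of iterations, and our universality result covers only outliers in the symmetric model. We do not address whether any of these algorithms attains the Bayes risk.

\appendix

\section{Spectral initialization for the rectangular spiked model}\label{app:rec}

Let $m\le n$ with $m/n\to\gamma\in(0,1]$, let $S$ be as before, and consider
\[\bX=(mn)^{-1/2}\,\bU_*S\bV_*^\top+\bW\in\RR^{m\times n},\qquad \bU_*^\top\bU_*=m\,\Id,\quad\bV_*^\top\bV_*=n\,\Id.\]

\begin{assumption}\label{as:rec}
$\bW=\bO^\top\bD\bQ$, where $\bD$ is rectangular diagonal and $\bO,\bQ$ are Haar-distributed, independent of each other and of $(\bD,\bU_*,\bV_*)$. Almost surely, $\|\bD\|\le C$ for all large $n$, the empirical law of the $m$ singular values converges weakly to $\Lambda$, $\bU_*\toW U_*$, and $\bV_*\toW V_*$.
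\end{assumption}

Put $\varphi(z)=\EE[z/(z^2-\Lambda^2)]$ and $\bar\varphi(z)=\gamma\varphi(z)+(1-\gamma)/z$. In the rectangular model, $R(x)=x\rho(x)=\sum_{j\ge1}\kappa_{2j}x^j$ denotes the rectangular $R$-transform \cite{BGN12}. It is determined by
\begin{equation}\label{eq:recR}
R\big(\varphi(z)\bar\varphi(z)\big)=z\varphi(z)-1\qquad\text{for large }z.
\end{equation}

A spectral initialization is now a pair $(\bF_0,\bG_0)$ with $K$ columns each, such that
\[\bX\bG_0=\sqrt{n/m}\,\bF_0L_n,\qquad \bX^\top\bF_0=\sqrt{m/n}\,\bG_0L_n,\qquad \bF_0^\top\bF_0=m\,\Id,\qquad\bG_0^\top\bG_0=n\,\Id.\]
Here $L_n$ is positive diagonal, and the columns of $\bF_0$ are admissible eigenvectors of $\bX\bX^\top$. Let $(L,M_u,M_v)$ be a limit point of $(L_n,\,m^{-1}\bF_0^\top\bU_*,\,n^{-1}\bG_0^\top\bV_*)$. Let $\Theta_u,\Theta_v$ be invertible diagonal matrices with
\begin{equation}\label{eq:recTheta}
\sqrt\gamma\,\Theta_vM_u=M_vS,\qquad \Theta_uM_v=\sqrt\gamma\,M_uS.
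\end{equation}
Set $\bU_0=\bF_0\Theta_u^{-1}$ and $\bV_0=\bG_0\Theta_v^{-1}$. For fixed Lipschitz functions $u_t,v_t$ and $t\ge1$, compute
\begin{align*}
\bU_t&=u_t(\bF_0,\ldots,\bF_{t-1}), & \bG_t&=\bX^\top\bU_t-\textstyle\sum_{s=0}^t\bV_sb_{ts}^\top,\\
\bV_t&=v_t(\bG_0,\ldots,\bG_{t-1}), & \bF_t&=\bX\bV_t-\textstyle\sum_{s=0}^t\bU_sa_{ts}^\top.
\end{align*}

\paragraph{Debiasing coefficients.}
Given strictly block-lower-triangular $\Phi,\Psi$, solve
\begin{equation}\label{eq:recA}
A_u=(\Phi_{+0}+\Phi_+A_v)\Theta_u,\qquad A_v=(\Psi_{+0}+\Psi_+A_u)\Theta_v
\end{equation}
by forward substitution. Define block-lower-triangular matrices $a,b$ by
\begin{equation}\label{eq:recab}
\begin{aligned}
a_{00}&=(\gamma^{-1/2}L\Theta_v^{-1}-\Id)\Theta_u, &\quad a_+&=\Psi_+\rho(\Phi_+\Psi_+), &\quad a_{+0}&=A_va_{00}-a_+A_u,\\
b_{00}&=(\gamma^{1/2}L\Theta_u^{-1}-\Id)\Theta_v, & b_+&=\gamma\Phi_+\rho(\Psi_+\Phi_+), & b_{+0}&=A_ub_{00}-b_+A_v.
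\end{aligned}
\end{equation}
The algorithm uses the blocks of $a,b$, with $\Phi,\Psi$ equal to the empirical averages of the Jacobians of the $u_r$ and $v_r$.

\paragraph{State evolution.}
Write $F_s=\mu_sU_*+Y_s$ and $G_s=\nu_sV_*+Z_s$, where $(Y_s)$ and $(Z_s)$ are centered Gaussian and independent of $U_*$ and $V_*$ respectively. Start from $\mu_0=M_u$, $\nu_0=M_v$, $\Cov Y_0=\Id-M_uM_u^\top$, and $\Cov Z_0=\Id-M_vM_v^\top$. The laws up to time $t-1$ define $U_s,V_s$ for $s\le t$ and the expected Jacobians $\Phi,\Psi$, and hence \eqref{eq:recA} and \eqref{eq:recab}. Put $\mu_t=\gamma^{-1/2}\EE[V_tV_*^\top]S$ and $\nu_t=\gamma^{1/2}\EE[U_tU_*^\top]S$. The covariances are specified in the coordinates
\begin{equation}\label{eq:recprime}
U'=U_+-A_uU_0,\quad V'=V_+-A_vV_0,\quad Y'=Y_+-A_vY_0,\quad Z'=Z_+-A_uZ_0.
\end{equation}
With $\Delta'=\EE[U'U'^\top]$ and $\Gamma'=\EE[V'V'^\top]$, let
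\[\tilde\Phi=\begin{pmatrix}\Phi_+&\Delta'\\0&\Phi_+^\top\end{pmatrix},\qquad
\tilde\Psi=\begin{pmatrix}\Psi_+&\Gamma'\\0&\Psi_+^\top\end{pmatrix}.\]
Then $\Cov Y'=\Sigma'$ and $\Cov Z'=\Omega'$ are the symmetric matrices defined by the finite sums
\begin{equation}\label{eq:recSigma}
\begin{pmatrix}a_+&\Sigma'\\0&a_+^\top\end{pmatrix}=\tilde\Psi\rho(\tilde\Phi\tilde\Psi),\qquad
\begin{pmatrix}b_+&\Omega'\\0&b_+^\top\end{pmatrix}=\gamma\tilde\Phi\rho(\tilde\Psi\tilde\Phi).
\end{equation}
Expanded, these are the formulas of \cite{Fan22} for an independent initialization. Finally, $C_Y=\EE[Y'Y_0^\top]$ and $C_Z=\EE[Z'Z_0^\top]$ are found by forward substitution from
\begin{equation}\label{eq:reccross}
\begin{aligned}
\gamma\big(C_Y\Theta_u^{-1}+a_+\EE[U'U_0^\top]\big)&=\Psi_+C_Z+\EE[V'V_0^\top]b_{00},\\
C_Z\Theta_v^{-1}+b_+\EE[V'V_0^\top]&=\gamma\big(\Phi_+C_Y+\EE[U'U_0^\top]a_{00}\big).
\end{aligned}
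\end{equation}

\begin{theorem}\label{thm:rec}
Under Assumption \ref{as:rec}, the following holds almost surely, for all spectral initializations and all infinite sets of $n$ along which the parameters converge to some $(L,M_u,M_v)$.
\begin{enumerate}[label=(\alph*)]
\item If $L$ is invertible, then \eqref{eq:recTheta} has a solution. For a singular value $\lambda$ with non-zero overlap, the entries are $\vartheta_u=\sqrt\gamma/\bar\varphi(\lambda)$ and $\vartheta_v=1/(\sqrt\gamma\,\varphi(\lambda))$. The other entries are arbitrary non-zero numbers.
\item For any solution of \eqref{eq:recTheta}, suppose that $u_t,v_t$ satisfy the analogue of Assumption \ref{as:reg}. Then the covariances above are positive semidefinite, and
\[\big(\bU_*,(\bU_t,\bF_t)_{t\le T}\big)\toW\big(U_*,(U_t,F_t)_{t\le T}\big),\qquad
\big(\bV_*,(\bV_t,\bG_t)_{t\le T}\big)\toW\big(V_*,(V_t,G_t)_{t\le T}\big).\]
Consistent estimates of $L,\Theta_u,\Theta_v,\kappa_{2j}$ may be used in the algorithm.
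\end{enumerate}
\end{theorem}

The alternating iteration of \cite[Appendix B]{ZWF21} is the case $u_t=0$ for odd $t$ and $v_t=0$ for even $t$. After merging the duplicated initial iterates used there, its coefficients are the series $\bar\Psi\rho(\bar\Phi\bar\Psi)$ and $\gamma\bar\Phi\rho(\bar\Psi\bar\Phi)$, where $\bar\Phi,\bar\Psi$ are $\Phi,\Psi$ with $(0,0)$ blocks $\Theta_u^{-1},\Theta_v^{-1}$. When these series converge, block-diagonalizing by \eqref{eq:recA} turns them into \eqref{eq:recab}.

\section{Proof for symmetric square matrices}\label{app:sym}

For a matrix $A$ of fixed size, write $A\cdot\bY=\bY A^\top$. This operation commutes with left multiplication by $\bW$, and $\bY\toW Y$ implies $A\cdot\bY\toW AY$. The relation $\simeq$ is preserved by these operations and by row-wise Lipschitz maps, and equivalent sequences have the same Wasserstein-2 limits.

\subsection{Eigenvalues and overlaps}

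Put $\bR_*=\bO\bU_*$. For a polynomial $h$, the matrix $n^{-1}\bR_*^\top h(\bD)\bR_*$ is Lipschitz in $\bO$. Given $(\bD,\bU_*,\det\bO)$, its mean is $n^{-1}\Tr h(\bD)\,\Id$. Lemma \ref{lem:conc}, Borel--Cantelli, and polynomial approximation give, almost surely,
\begin{equation}\label{eq:iso}
n^{-1}\bU_*^\top h(\bW)\bU_*=n^{-1}\bR_*^\top h(\bD)\bR_*\to\EE[h(\Lambda)]\,\Id\qquad\text{for all continuous }h.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:Theta}]
This is a version of the Aronszajn--Donoghue argument \cite{Sim95}. Let $\bff$ be a column of $\bF_0$, with limiting eigenvalue $\lambda$ and limiting overlap $m\neq0$. The eigenvector equation gives $(\lambda-\bW)\bff\simeq\bU_*Sm$. So for $z=\lambda+i\eta$ with $\eta>0$,
\[(z-\bW)^{-1}\bU_*Sm\simeq(z-\bW)^{-1}(\lambda-\bW)\bff=\bff-i\eta(z-\bW)^{-1}\bff.\]
The middle vector has norm at most $\sqrt n$. By \eqref{eq:iso}, $\|Sm\|^2\,\EE|z-\Lambda|^{-2}\le1$, and letting $\eta\to0$ shows that $\EE[(\lambda-\Lambda)^{-2}]<\infty$. Now take the inner product with $\bU_*v/n$ for a unit vector $v$. By Cauchy--Schwarz and \eqref{eq:iso},
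\[|v^\top(G(z)Sm-m)|\le\eta\,\big(\EE|z-\Lambda|^{-2}\big)^{1/2}.\]
Letting $\eta\to0$ gives $m=G(\lambda)Sm$. In particular $G(\lambda)\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:leading}]
The stated eigenvalue limits are \cite[Theorem 2.1]{BGN11}. Part (b) then follows from Proposition \ref{prop:Theta}.

In part (a), $\lambda_k$ stays away from the spectrum of $\bW$. Along any subsequence on which the overlaps converge, $\bff_i\simeq(\lambda_k-\bW)^{-1}\bU_*Sm_i$ for $i\in I$. Hence $m_i\ne0$, and Proposition \ref{prop:Theta} shows that $m_i$ is supported on $I$. Orthogonality of the $\bff_i$ and \eqref{eq:iso} give $\delta_{ij}=-\theta_k^2G'(\lambda_k)\,m_i^\top m_j$. This is the claimed form of the overlap.

For an orthogonal $Q$ acting only on the coordinates $I$, choose an orthogonal $\bP$, depending on $\bU_*$, with $\bP\bU_*=\bU_*Q$. Given $\bU_*$, the matrices $\bP\bX\bP^\top$ and $\bX$ have the same law. So the overlap matrix of the random eigenbasis is invariant in law under right multiplication by $Q^\top$. Every limit law of $Q_n$ is therefore Haar.
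\end{proof}

\subsection{The conditional model}

Let $n$ range over an infinite set, and let $\bD,\bU_*,\bR_*,\bR_0$ be \emph{deterministic}. Suppose that $\bD,\bU_*$ have the convergence and boundedness properties in Assumption \ref{as:W}, that $\bR_*^\top\bR_*=n\,\Id$, that the limit in \eqref{eq:iso} holds for $\bR_*$, and that
\begin{equation}\label{eq:data}
n^{-1}\bR_0^\top\bR_0\to\Id,\qquad n^{-1}\bR_0^\top\bR_*\to M,\qquad \bD\bR_0+\bR_*SM^\top\simeq\bR_0L.
\end{equation}
Let $\bO$ be uniform subject to $\bO\bU_*=\bR_*$. Put $\bW=\bO^\top\bD\bO$ and $\bF_0=\bO^\top\bR_0$, and define $\bX$ by \eqref{eq:model}.

\begin{proposition}\label{prop:cond}
Suppose \eqref{eq:Theta} and Assumption \ref{as:reg} hold. Then $\Sigma_T\succeq0$, and the iteration \eqref{eq:AMP} with the deterministic coefficients $b_{ts}=B(\Phi_t)[t,s]$ has the limit stated in Theorem \ref{thm:sym}, in probability.
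\end{proposition}

Until this proposition is proved, all limits are in probability. The claimed limit does not depend on a subsequence, so we may pass to one. Fix $d=2T$. Call a polynomial $q$ \emph{centered} if $\deg q\le d$ and $\EE q(\Lambda)=0$. Write $\bY\in\spn(\bA)$ if $\bY\simeq\bA C$ for a fixed deterministic matrix $C$.

\begin{definition}
A \emph{frame} is a pair $(\bH,\bXi)$ of random matrices, with $n$ rows and fixed numbers of columns, that has the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item $(\bU_*,\bXi)\toW(U_*,\Xi)$, where $\Xi\sim\cN(0,\Id)$ is independent of $U_*$. The matrix $\bH$ is a row-wise Lipschitz function of $(\bU_*,\bXi)$ and contains the columns of $\bU_*$. Its limit satisfies $\EE[HH^\top]=\Id$ and $\EE[H\Xi^\top]=0$.
\item Given $\cF=\sigma(\bH,\bXi,\bO\bH,\bO\bXi)$, the matrix $\bO$ is uniform subject to its values on $(\bH,\bXi)$.
\item $\bZ_0:=\bF_0-\bU_*M^\top\in\spn(\bXi)$, and $q(\bW)\bH\in\spn(\bXi)$ for every centered $q$.
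\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:frame}
\begin{enumerate}[label=(\alph*)]
\item Along a subsequence, there is a frame with $\bH=\bU_*$.
\item Let $(\bH,\bXi)$ be a frame, and let $g$ be Lipschitz with $\EE[g(U_*,\Xi)\Xi^\top]=0$. Then columns can be appended to give a frame $(\bH',\bXi')$ with $g(\bU_*,\bXi)\in\spn(\bH')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the columns of $\bR_0-\bR_*M^\top$ and of $q(\bD)\bR_*$, for $q$ in a basis of the centered polynomials. They are deterministic, and asymptotically orthogonal to $\bR_*$ by \eqref{eq:iso} and \eqref{eq:data}. Pass to a subsequence on which their Gram matrix, divided by $n$, converges. Diagonalizing the limit gives fixed linear combinations $\bY$ of these columns such that $n^{-1}\bY^\top\bY\to\Id$ and all the columns lie in $\spn(\bY)$. Take $\bXi=\bO^\top\bY$ and apply Lemma \ref{lem:haar}.

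(b) The new columns of $\bXi'$ will be independent of the old variables in the limit. So we may treat the coordinates of $g$ one at a time, and assume that $g$ is scalar. Subtract from $g(U_*,\Xi)$ its $L^2$ projection onto the coordinates of $H$. If the remainder is zero, then $g(\bU_*,\bXi)\in\spn(\bH)$ already. Otherwise normalize the remainder, and let $\bh$ be the corresponding function of $(\bU_*,\bXi)$. Then $\bh$ is $\cF$-measurable, $n^{-1}\|\bh\|^2\to1$, and $\bh$ is asymptotically orthogonal to $(\bH,\bXi)$.

By Lemma \ref{lem:haar}, $\br:=\bO\bh$ is equivalent to a standard Gaussian vector independent of $\cF$. Hence, for every polynomial $p$,
\begin{equation}\label{eq:fresh}
n^{-1}\br^\top p(\bD)\br\to\EE p(\Lambda),\qquad n^{-1}\br^\top p(\bD)\,\bO(\bH,\bXi)\to0.
\end{equation}
Choose centered $q_1,\ldots,q_l$ that form an orthonormal basis for the image of the centered polynomials in $L^2(\Lambda)$. By \eqref{eq:fresh}, $\bY=(q_j(\bD)\br)_{j\le l}$ satisfies $n^{-1}\bY^\top\bY\to\Id$ and is asymptotically orthogonal to $\bO(\bH,\bh,\bXi)$. Condition also on $\br$, and apply Lemma \ref{lem:haar} again. It shows that $\bO^\top\bY=(q_j(\bW)\bh)_{j\le l}$ has a standard Gaussian limit independent of $(U_*,\Xi)$.

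Append $\bh$ to $\bH$ and $\bO^\top\bY$ to $\bXi$. Then (F1) and (F2) hold. So does (F3), because $\EE[q(\Lambda)^2]=0$ implies $q(\bW)\bh\simeq0$ by \eqref{eq:fresh}.
\end{proof}

\subsection{The iterates are Gaussian}

Consider \eqref{eq:AMP} with any Lipschitz non-linearities and with coefficients $B=B(\Phi)$, where $\Phi$ is any deterministic strictly block-lower-triangular matrix. Put
\[J=\diag(\Theta^{-1},0,\ldots,0),\qquad \bar\Phi=\Phi+J.\]
Say that this run has property $\mathsf P_t$ if there is a frame such that, for every $0\le r\le t$,
\[\bZ_r:=\bF_r-\mu_r\cdot\bU_*\in\spn(\bXi),\qquad \bU_r-\sum_{s\le r}\bar\Phi[r,s]\cdot\bZ_s\in\spn(\bH).\]
Here $U_r,Z_r$ denote the actual limits of the run, and $\mu_r=\EE[U_rU_*^\top]S$. These limits exist because each vector is equivalent to a Lipschitz function of $(\bU_*,\bXi)$. Property $\mathsf P_0$ holds by Lemma \ref{lem:frame}(a), since $\mu_0=\Theta^{-1}MS=M$ and $\bU_0-\Theta^{-1}\cdot\bZ_0=\Theta^{-1}M\cdot\bU_*$.

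\begin{lemma}\label{lem:gauss}
Let $t\le d$. Suppose that $\mathsf P_{t-1}$ holds, and that $\check U_t=U_t-\sum_{s<t}\Phi[t,s]Z_s$ is uncorrelated with $Z_0,\ldots,Z_{t-1}$. Then $\mathsf P_t$ holds.
\end{lemma}

\begin{proof}
The vector $\Xi$ is a linear function of $(Z_s)_{s<t}$ plus a centered vector independent of $(U_*,(Z_s)_{s<t})$. Thus $\EE[\check U_t\Xi^\top]=0$. By Lemma \ref{lem:frame}(b), we may enlarge the frame so that the second requirement of $\mathsf P_t$ holds.

Stack $\bU=(\bU_0,\ldots,\bU_t)$ and $\bZ=(\bZ_0,\ldots,\bZ_t)$. Then
\begin{equation}\label{eq:two}
\bZ\simeq\bW\bU-B\cdot\bU,\qquad \bU-\bar\Phi\cdot\bZ\in\spn(\bH).
\end{equation}
For blocks $r\ge1$, the first relation follows from $\bX\bU_r\simeq\bW\bU_r+\mu_r\cdot\bU_*$. For $r=0$, it follows from $B[0,0]=L-\Theta$, the relation $\bW\bF_0\simeq\bF_0L-\bU_*SM^\top$, and \eqref{eq:Theta}.

We now eliminate block $0$. Let
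\[A=\sum_{j\ge0}\Phi_+^j\Phi_{+0}\Theta^{j+1},\qquad P=\begin{pmatrix}-A&\Id\end{pmatrix}.\]
We claim that
\begin{equation}\label{eq:intertwine}
P\bar\Phi=\Phi_+P,\qquad PB=R(\Phi_+)P.
\end{equation}
The first identity is $A\Theta^{-1}=\Phi_{+0}+\Phi_+A$. For the second, \eqref{eq:B} gives $B_+=R(\Phi_+)$ and $B_{+0}=\sum_{j\ge0}\Phi_+^j\Phi_{+0}\tk_{j+2}$. By \eqref{eq:kappa},
\[\tk_{j+2}=\tk_1\Theta^{j+1}-\sum_{i=1}^{j+1}\kappa_i\Theta^{j+2-i}.\]
Hence $B_{+0}=A\tk_1-R(\Phi_+)A$, which proves \eqref{eq:intertwine}.

Put $\bU'=P\cdot\bU$ and $\bZ'=P\cdot\bZ$. By \eqref{eq:two} and \eqref{eq:intertwine},
\[\bZ'\simeq\bW\bU'-R(\Phi_+)\cdot\bU',\qquad \check\bU:=\bU'-\Phi_+\cdot\bZ'\in\spn(\bH).\]
Following \cite{LM24}, define polynomials $Q_k$ of degree $k$ by the formal series
\[\frac1{1-w(x-R(w))}=1+\sum_{k\ge1}Q_k(x)w^k.\]
At $x=\Lambda$ and small $w\ne0$, the left side has expectation $G(R(w)+1/w)/w=1$. So $\EE Q_k(\Lambda)=0$ for $k\ge1$. We may substitute the commuting operations $x=\bW$ and $w=\Phi_+\cdot{}$, because the first is bounded and $\Phi_+^t=0$. The two relations above become $(1-w(x-R(w)))\bU'\simeq\check\bU$ and $\bZ'\simeq(x-R(w))\bU'$. Solving,
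\[\bZ'\simeq\sum_{k=1}^t\Phi_+^{k-1}\cdot Q_k(\bW)\check\bU.\]
By (F3), this lies in $\spn(\bXi)$. So does $(\bZ_1,\ldots,\bZ_t)=\bZ'+A\cdot\bZ_0$.
\end{proof}

\subsection{Identification of the covariance}

\begin{lemma}\label{lem:cov}
Suppose $\mathsf P_t$ holds with $2t\le d$. Then $\Cov(Z_0,\ldots,Z_t)$ is given by \eqref{eq:Sigma}, evaluated at $\Phi$ and at the second-moment matrix of $(U_0,\ldots,U_t)$.
\end{lemma}

\begin{proof}
The case $t=0$ follows from \eqref{eq:data}, so let $t\ge1$. Extend the run by $t$ identity steps $\bU_r=\bF_{r-1}$, for $t<r\le2t$. In block row $r$ of $\Phi$, put $\Phi[r,r-1]=\Id$ and zeros elsewhere. Then $\check U_r=\mu_{r-1}U_*$, so Lemma \ref{lem:gauss} gives $\mathsf P_{2t}$. For the extended run, let $\Sigma^\circ=\EE[ZZ^\top]$ and $\Delta=\EE[UU^\top]$, and let $\Sigma$ be given by \eqref{eq:Sigma}. The extension does not change the upper-left corners of these matrices.

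\emph{Both matrices solve one Sylvester equation.} By \eqref{eq:two} and (F1), $\EE[UZ^\top]=\bar\Phi\Sigma^\circ$. Thus the symmetric matrix $n^{-1}\bU^\top\bW\bU$ converges to $\bar\Phi\Sigma^\circ+\Delta B^\top$, and
\begin{equation}\label{eq:sylv}
\bar\Phi\Sigma^\circ-\Sigma^\circ\bar\Phi^\top=B\Delta-\Delta B^\top.
\end{equation}
For $\Sigma$, the double sum in $\Phi\Sigma-\Sigma\Phi^\top$ telescopes. Using also $J\Phi=0$,
\[\bar\Phi\Sigma-\Sigma\bar\Phi^\top=N-N^\top+J\Delta^{(0)}-\Delta^{(0)}J,\qquad
N=\sum_{i\ge1}\Phi^i\big(\Delta^{(i-1)}-\Delta^{(i)}J\big).\]
By \eqref{eq:kappa}, $\tk_s-\tk_{s+1}\Theta^{-1}=\kappa_s\Id$ and $\hk_s-\hk_{s+1}\Theta^{-1}=\tk_s$. Also $\Delta[0,0]=\Theta^{-2}$, and $\hk_2$ commutes with $\Theta$. Comparing blocks, these facts give
\[\Delta^{(i-1)}-\Delta^{(i)}J=\cK_{i+1}\Delta\quad(i\ge1),\qquad J\Delta^{(0)}-\Delta^{(0)}J=\cK_1\Delta-\Delta\cK_1.\]
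By \eqref{eq:B}, $\Sigma$ therefore also satisfies \eqref{eq:sylv}.

\emph{The solutions agree up to time $t$.} The difference $E=\Sigma^\circ-\Sigma$ is symmetric and satisfies $\bar\Phi E=E\bar\Phi^\top$. Moreover $E[0,0]=0$, since both blocks equal $\Id-MM^\top$. Block column $0$ of the equation reads $E_{+0}=\Phi_+E_{+0}\Theta$, so $E_{+0}=0$ by nilpotency. For $t\le i<2t$ and $s\ge1$, block $(i+1,s)$ reads
\[E[i,s]=\sum_{r<s}E[i+1,r]\,\Phi[s,r]^\top.\]
Induction on $s=0,\ldots,t$ gives $E[i,s]=0$ for $t\le i\le2t-s$. In particular $E[t,s]=0$ for all $s\le t$. The earlier block rows follow from the same argument with smaller $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cond}]
Suppose that $\mathsf P_{t-1}$ holds with $\Phi=\Phi_{t-1}$, and that the limit up to time $t-1$ is \eqref{eq:SE}. Gaussian integration by parts, conditional on $U_*$, gives
\[\EE[U_tZ_r^\top]=\sum_{s<t}\Phi_t[t,s]\,\EE[Z_sZ_r^\top]\qquad(r<t).\]
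To justify this when $\Sigma_{t-1}$ is singular, apply it to mollifications of $u_t$. Their Jacobians are uniformly bounded and converge to $\partial_su_t$ at its continuity points, so Assumption \ref{as:reg} allows passage to the limit. Lemma \ref{lem:gauss} now gives $\mathsf P_t$ with $\Phi=\Phi_t$. Lemma \ref{lem:cov} identifies the covariance as $\Sigma_t$, which is therefore positive semidefinite. This completes the induction up to $T$, and $\bU_{T+1}$ is a Lipschitz function of the earlier iterates.
\end{proof}

\subsection{Uniformity over initializations}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
For each $n$, let $\mathcal D_n$ consist of $\bD$, $\bU_*$, $\bR_*$, $\det\bO$, and the image under $\bO$ of the random eigenbasis. This image is a uniformly drawn eigenbasis of $\bO\bX\bO^\top=\bD+n^{-1}\bR_*S\bR_*^\top$. So, given $\mathcal D_n$, the matrix $\bO$ is uniform subject to $\bO\bU_*=\bR_*$ and the value of its determinant. This set is isometric to $SO(n-K')$.

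The set $\mathcal R_n$ of all $\bR_0=\bO\bF_0$, with $\bF_0$ a spectral initialization, is determined by $\mathcal D_n$. Each column lies in one of at most $2n$ spheres of radius $\sqrt n$, each inside a subspace of dimension at most $d_n$. So for fixed $\eps$, the set $\mathcal R_n$ has an $\eps\sqrt n$-net of cardinality $e^{o(n)}$.

Fix $T$. Let $\beta$ denote deterministic values of $\Theta^{-1}$ and $(b_{ts})_{t\le T}$, and let $\pi$ be a law with finite second moment. Let $w_n(\bO;\bR_0,\beta,\pi)$ be the Wasserstein-2 distance from $\pi$ to the empirical law of the signal and the iterates, run from $\bF_0=\bO^\top\bR_0$ with coefficients $\beta$. For $\|\bD\|\le C$ and $\|\beta\|\le C'$, induction on $t$ shows that $w_n$ is bounded and is Lipschitz in $(\bO,\bR_0/\sqrt n,\beta)$, with constants independent of $n$. Apply Lemma \ref{lem:conc} given $\mathcal D_n$, take a union bound over nets for $\bR_0$ and $\beta$, and use Borel--Cantelli. Almost surely,
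\begin{equation}\label{eq:unif}
\sup_{\bR_0\in\mathcal R_n,\ \|\beta\|\le C'}\Big|w_n(\bO;\bR_0,\beta,\pi)-\EE\big[w_n(\bO;\bR_0,\beta,\pi)\mid\mathcal D_n\big]\Big|\to0.
\end{equation}
Since $w_n$ is $1$-Lipschitz in $\pi$ and Wasserstein space is separable, \eqref{eq:unif} holds for all $T,C',\pi$ on a single event of probability one. Intersect this event with those of Assumption \ref{as:W} and \eqref{eq:iso}.

Fix an outcome in the intersection, and initializations as in the theorem. The sequence $(\bD,\bU_*,\bR_*,\bO\bF_0)$ is now deterministic and satisfies \eqref{eq:data}. Let $\beta$ and $\pi$ be the coefficients and the law given by the state evolution. Each value of the determinant has probability $1/2$ in the conditional model, so Proposition \ref{prop:cond} also holds given that value. Hence the conditional mean in \eqref{eq:unif} tends to zero, and so does $w_n$ at our outcome. This proves the theorem for the iterates $\bF_t^\circ$ that use the deterministic coefficients $\beta$.

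Finally, suppose the actual iterates satisfy $\bF_s\simeq\bF_s^\circ$ for $s<t$. Weak convergence and Assumption \ref{as:reg} give $\phi_t\to\Phi_t$. Thus $b_{ts}\to B(\Phi_t)[t,s]$, also when consistent estimates of $L,\Theta,\kappa_j$ are used. It follows that $\bU_t\simeq\bU_t^\circ$ and $\bF_t\simeq\bF_t^\circ$, and induction completes the proof.
\end{proof}

\section{Proof for rectangular matrices}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Let $\mathcal W=\big(\begin{smallmatrix}0&\bW\\\bW^\top&0\end{smallmatrix}\big)$. Let $\sigma_u$ be the law of $\Lambda$ times an independent random sign, and put $\sigma_v=\gamma\sigma_u+(1-\gamma)\delta_0$. Their Cauchy transforms are $\varphi$ and $\bar\varphi$. As in \eqref{eq:iso}, almost surely, the compression of $h(\mathcal W)$ to the columns of $\diag(\bU_*/\sqrt m,\bV_*/\sqrt n)$ satisfies
\begin{equation}\label{eq:reciso}
\text{compression of }h(\mathcal W)\ \to\ \diag\Big(\int h\,d\sigma_u\cdot\Id,\ \int h\,d\sigma_v\cdot\Id\Big)
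\qquad\text{for all continuous }h.
\end{equation}

\paragraph{Part (a).}
Let $(\bff,\bg)$ be a singular pair with limits $\lambda>0$ and $(m_u,m_v)\neq0$. Up to an error of vanishing norm,
\[(\lambda-\mathcal W)\begin{pmatrix}\bff/\sqrt m\\\bg/\sqrt n\end{pmatrix}=\begin{pmatrix}\bU_*Sm_v/\sqrt m\\\bV_*Sm_u/\sqrt n\end{pmatrix}.\]
Apply $(z-\mathcal W)^{-1}$ as in the proof of Proposition \ref{prop:Theta}. The norm bound shows that $(\lambda-x)^{-2}$ is integrable under one of $\sigma_u,\sigma_v$, and hence under both since $\lambda>0$. The inner products then give $m_u=\varphi(\lambda)Sm_v$ and $m_v=\bar\varphi(\lambda)Sm_u$. So $\varphi(\lambda)\bar\varphi(\lambda)\ne0$, and the stated $\vartheta_u,\vartheta_v$ satisfy \eqref{eq:recTheta}.

\paragraph{Frames.}
For part (b), condition on $\bO\bU_*$ and $\bQ\bV_*$. We first work in the conditional model, in which $\bO\bF_0$ and $\bQ\bG_0$ are deterministic. A frame now has a left part $(\bH_u,\bXi_u)$ and a right part $(\bH_v,\bXi_v)$, which satisfy (F1) with $\bU_*$ and $\bV_*$ respectively. In (F2), $\bO$ and $\bQ$ are conditionally independent and uniform subject to their values on the two parts. Property (F3) becomes
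\begin{align*}
\bY_0,\ \ q_u(\bW\bW^\top)\bH_u,\ \ \bW p(\bW^\top\bW)\bH_v&\in\spn(\bXi_u),\\
\bZ_0,\ \ q_v(\bW^\top\bW)\bH_v,\ \ \bW^\top p(\bW\bW^\top)\bH_u&\in\spn(\bXi_v).
\end{align*}
Here $\bY_0=\bF_0-M_u\cdot\bU_*$ and $\bZ_0=\bG_0-M_v\cdot\bV_*$. The polynomials have degree at most $d$, $p$ is arbitrary, and $\int q_u(x^2)\,d\sigma_u=\int q_v(x^2)\,d\sigma_v=0$.

Lemma \ref{lem:frame}(a) holds with the same proof, because \eqref{eq:reciso} makes all these vectors asymptotically orthogonal to the signal on their own side. For Lemma \ref{lem:frame}(b), take a new left vector $\bh$. Then $\br=\bO\bh$ is equivalent to a Gaussian vector independent of the frame. The two families $q_u(\bD\bD^\top)\br$ and $\bD^\top p(\bD\bD^\top)\br$ therefore have convergent normalized Gram matrices. The first is asymptotically orthogonal to $\bO(\bH_u,\bh,\bXi_u)$, and the second to $\bQ(\bH_v,\bXi_v)$. Orthonormalize each family in the limit, and apply Lemma \ref{lem:haar} first to $\bO$ and then to $\bQ$. A new right vector is treated symmetrically.

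\paragraph{The iterates are Gaussian.}
Define $\mathsf P_t$ on both sides as before, using $\Theta_u^{-1},\Theta_v^{-1}$ as the $(0,0)$ blocks. It holds for $t=0$ by \eqref{eq:recTheta}. Assume $\mathsf P_{t-1}$, and that the analogues of $\check U_t$ on both sides are uncorrelated with the earlier Gaussian variables. Enlarge the frame as in Lemma \ref{lem:gauss}. We have
\[\bY\simeq\bW\bV-a\cdot\bU,\qquad \bZ\simeq\bW^\top\bU-b\cdot\bV,\]
where block $0$ follows from the singular vector equations, \eqref{eq:recTheta}, and the choice of $a_{00},b_{00}$. Pass to the coordinates \eqref{eq:recprime}, and drop the subscript $+$ on $\Phi,\Psi,a,b$. By \eqref{eq:recA} and \eqref{eq:recab},
\begin{equation}\label{eq:rectwo}
\begin{aligned}
\bY'&\simeq\bW\bV'-a\cdot\bU', &\qquad \check\bU&:=\bU'-\Phi\cdot\bY'\in\spn(\bH_u),\\
\bZ'&\simeq\bW^\top\bU'-b\cdot\bV', & \check\bV&:=\bV'-\Psi\cdot\bZ'\in\spn(\bH_v).
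\end{aligned}
\end{equation}
Put $\tau(x)=(1+R(x))(1+\gamma R(x))$. Since $\Phi a=R(\Phi\Psi)$ and $\Psi b=\gamma R(\Psi\Phi)$, elimination in \eqref{eq:rectwo} gives
\begin{align*}
\bU'&\simeq\big(\tau(\Phi\Psi)-\Phi\Psi\,\bW\bW^\top\big)^{-1}\big[(1+\gamma R(\Phi\Psi))\check\bU+\Phi\,\bW\check\bV\big],\\
\bV'&\simeq\big(\tau(\Psi\Phi)-\Psi\Phi\,\bW^\top\bW\big)^{-1}\big[(1+R(\Psi\Phi))\check\bV+\Psi\,\bW^\top\check\bU\big].
\end{align*}
Here the small matrices act by $\cdot$, and the inverses are finite series by nilpotency.

Substitute these into \eqref{eq:rectwo}. The terms of $\bY'$ involving $\check\bV$ are combinations of columns of $\bW p(\bW^\top\bW)\check\bV$, so they lie in $\spn(\bXi_u)$. Likewise, the terms of $\bZ'$ involving $\check\bU$ lie in $\spn(\bXi_v)$. The remaining terms are $\Psi\,k_u(\Phi\Psi,\bW\bW^\top)\check\bU$ and $\Phi\,k_v(\Psi\Phi,\bW^\top\bW)\check\bV$, where
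\[x\,k_u(x,y)=\frac{1+\gamma R(x)}{\tau(x)-xy}-1,\qquad x\,k_v(x,y)=\frac{1+R(x)}{\tau(x)-xy}-1.\]
For $x=\varphi(z)\bar\varphi(z)$ with $z$ large, \eqref{eq:recR} gives $1+R(x)=z\varphi(z)$, $1+\gamma R(x)=z\bar\varphi(z)$, and $\tau(x)=xz^2$. Therefore
\[\int\frac{1+\gamma R(x)}{\tau(x)-xs^2}\,d\sigma_u(s)=\frac{z\bar\varphi(z)}{x}\cdot\frac{\varphi(z)}{z}=1,\qquad
\int\frac{1+R(x)}{\tau(x)-xs^2}\,d\sigma_v(s)=\frac{z\varphi(z)}{x}\cdot\frac{\bar\varphi(z)}{z}=1.\]
So the coefficient of $x^j$ in $k_u$ or $k_v$ is a polynomial in $y$, of degree at most $j+1$, that is centered as (F3) requires. Only $j<t$ contribute. Hence $\bY'\in\spn(\bXi_u)$ and $\bZ'\in\spn(\bXi_v)$, which gives $\mathsf P_t$.

\paragraph{The covariance.}
Evaluate each of $n^{-1}\bV'^\top\bW^\top\bU_0$ and $n^{-1}\bU'^\top\bW\bV_0$ in two ways, letting $\bW$ act on either side. By \eqref{eq:rectwo} and (F1), this gives the two equations \eqref{eq:reccross}, which determine $C_Y$ and $C_Z$.

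Now append $t$ identity steps on both sides, as in Lemma \ref{lem:cov}. Evaluating $n^{-1}\bV'^\top\bW^\top\bU'$ in two ways gives
\[\gamma\big(\Cov(Y')\Phi^\top+a\Delta'\big)=\Psi\Cov(Z')+\Gamma'b^\top.\]
The pair $(\Sigma',\Omega')$ satisfies the same equation. Indeed, by \eqref{eq:recSigma}, that equation is the upper-right block of the identity $\gamma\tilde\Psi\rho(\tilde\Phi\tilde\Psi)\tilde\Phi=\tilde\Psi\cdot\gamma\tilde\Phi\rho(\tilde\Psi\tilde\Phi)$. So the symmetric differences $E_Y=\Cov(Y')-\Sigma'$ and $E_Z=\Cov(Z')-\Omega'$ satisfy $\gamma E_Y\Phi^\top=\Psi E_Z$. For $t\le i<2t$, block $(i+1,s)$ of this equation and of its transpose reads
\[E_Z[i,s]=\gamma\sum_{1\le r<s}E_Y[i+1,r]\,\Phi[s,r]^\top,\qquad
\gamma E_Y[i,s]=\sum_{1\le r<s}E_Z[i+1,r]\,\Psi[s,r]^\top.\]
Induction on $s\ge1$ shows that both vanish for $t\le i\le2t-s$. This identifies the covariances up to time $t$. Gaussian integration by parts then closes the induction on $t$, as in Proposition \ref{prop:cond}.

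\paragraph{Almost sure convergence.}
The matrix $\bO\bX\bQ^\top$ is determined by $\bD$, $\bO\bU_*$, and $\bQ\bV_*$. The possible pairs $(\bO\bF_0,\bQ\bG_0)$ again have nets of cardinality $e^{o(n)}$, because $\bX^\top$ maps each left singular space onto the right one by a multiple of an isometry. The proof of Theorem \ref{thm:sym} now applies, with Lemma \ref{lem:conc} used for the pair $(\bO,\bQ)$.
\end{proof}

\section{Proof of universality}

We use the following case of \cite[Proposition 2.7 and Theorem 2.8]{WZF24}.

\begin{theorem}[\cite{WZF24}]\label{thm:WZF}
Let $\bW$ be as in Assumption \ref{as:univ}, or be orthogonally invariant with the same eigenvalues. Let $(\bu_1,\bE)$ be independent of $\bW$, and converge a.s.\ in every Wasserstein-$p$ distance to a vector $(U_1,E)$ with an exponential moment and $\EE U_1^2>0$. For Lipschitz $u_{t+1}$, consider
\[\bz_t=\bW\bu_t-\sum_{s\le t}b_{ts}\bu_s,\qquad\bu_{t+1}=u_{t+1}(\bz_1,\ldots,\bz_t,\bE).\]
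Let $(b_{ts})=R(\Phi_t)$ and $\Sigma_t=\sum_{i,j}\kappa_{i+j+2}\Phi_t^i\Delta_t(\Phi_t^\top)^j$. Here $\Phi_t$ and $\Delta_t$ are the expected Jacobian and second-moment matrices of $(U_1,\ldots,U_t)$, computed with $(Z_s)_{s<t}\sim\cN(0,\Sigma_{t-1})$ independent of $(U_1,E)$. If every $\Sigma_t$ is non-singular, then almost surely $(\bu_1,\bE,\bz_1,\ldots,\bz_t)\toW(U_1,E,Z_1,\ldots,Z_t)$.
\end{theorem}

For orthogonally invariant $\bW$ and continuously differentiable $u_t$, non-singularity is not needed \cite[Theorem 2.3]{ZWF21}. In particular, for such $u_t$ the matrices $\Sigma_t$ are always positive semidefinite.

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Let $\tilde\bW=\bO^\top\bD\bO$, where $\bO$ is Haar and $\bD$ holds the eigenvalues of $\bW_0$. A \emph{program} is a finite list of vectors that starts with the columns of $\bU_*$. Each later vector is the noise matrix times an earlier vector, or a fixed row-wise Lipschitz function of earlier vectors.

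We claim that each program has an almost sure deterministic Wasserstein-2 limit, which is the same for $\bW$ and $\tilde\bW$. By uniform approximation, we may assume that its functions are smooth. Replace the input $\bx_t$ of the $t$th matrix multiplication by $\bu_t=\bx_t+\eps\bg_t$, where the $\bg_t$ are independent standard Gaussian vectors. This changes every vector by $O(\eps\sqrt n)$ in norm. Since $\bW\bu_t=\bz_t+\sum_sb_{ts}\bu_s$, the perturbed program is a Lipschitz function of an iteration as in Theorem \ref{thm:WZF}, with $\bE=(\bU_*,\bg_1,\bg_2,\ldots)$.

Suppose $\Sigma_{t-1}\succ0$. Adding $\eps\bg_t$ leaves $\Phi_t$ unchanged and adds $\eps^2$ to the last diagonal entry of $\Delta_t$. The last column of $\Phi_t$ is zero, so this adds $\kappa_2\eps^2>0$ to the last diagonal entry of $\Sigma_t$ and changes nothing else. Before the addition, that matrix was positive semidefinite with corner $\Sigma_{t-1}$. Hence $\Sigma_t\succ0$. Theorem \ref{thm:WZF} applies to both noise matrices, and letting $\eps\to0$ proves the claim.

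Work on the event where the claim holds for the countably many programs built from the given $u_t$ and from rational linear maps. By continuity it extends to real linear maps. By polynomial approximation and Assumption \ref{as:univ}(a), it also extends to programs that use $h(\bW)\bU_*$, with $h$ continuous near $\supp\Lambda$. In particular \eqref{eq:iso} holds for $\bW$, and hence so does Proposition \ref{prop:Theta}.

Let $(L,M)$ be a limit as in the theorem. The $k$th column of $\bF_0$ is equivalent to $(\lambda_k-\bW)^{-1}\bU_*Sm_k$. Define $\tilde\bF_0$ by the same formula with $\tilde\bW$. Then $\bR_0=\bO\tilde\bF_0$ is a function of $\bR_*=\bO\bU_*$. It satisfies \eqref{eq:data}: the last relation holds by construction, and the first two hold by the claim.

Now consider the program
\[\bU_t=u_t(\bF_0,\ldots,\bF_{t-1}),\qquad \bF_t=\bW\bU_t+\bU_*\mu_t^\top-\sum_{s\le t}\bU_sB(\Phi_t)[t,s]^\top,\]
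with the deterministic parameters of the state evolution. In the Haar model started from $\tilde\bF_0$, apply Proposition \ref{prop:cond} given $\bR_*$. It shows that this program is equivalent to \eqref{eq:AMP} and converges to the state evolution. By the claim, the program has the same limit for $\bW$. Consequently $n^{-1}\bU_t^\top\bU_*S\to\mu_t$ and the empirical Jacobians converge to $\Phi_t$. Induction on $t$ then shows that the actual AMP iterates are equivalent to this program.
\end{proof}

\section{Auxiliary lemmas}

The first lemma is the standard Haar conditioning step \cite{RSF19,Tak20,Fan22}. Limits in it are in probability.

\begin{lemma}\label{lem:haar}
Let $\bE,\bR,\bY$ be measurable with respect to a $\sigma$-field $\cF$ and have fixed numbers of columns. Suppose that, given $\cF$, the matrix $\bO$ is uniform subject to $\bO\bE=\bR$, and that
\[n^{-1}\bE^\top\bE\to\Id,\qquad n^{-1}\bY^\top\bY\to\Id,\qquad n^{-1}\bR^\top\bY\to0.\]
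\begin{enumerate}[label=(\alph*)]
\item Given $\cF$ and $\bO^\top\bY$, the matrix $\bO$ is uniform subject to the old and the new constraints.
\item On an enlarged probability space, $\bO^\top\bY\simeq\bN$ for a matrix $\bN$ of i.i.d.\ $\cN(0,1)$ entries independent of $\cF$.
\item If $\bA$ is $\cF$-measurable and $\bA\toW A$, then $(\bA,\bO^\top\bY)\toW(A,N)$, where $N\sim\cN(0,\Id)$ is independent of $A$.
\end{enumerate}
The same holds with the roles of $(\bO,\bE)$ and $(\bO^\top,\bR)$ exchanged.
\end{lemma}

\begin{proof}
For (a), the conditional law of $\bO$ is invariant under left multiplication by orthogonal matrices that fix $\bR$ and $\bY$. These act transitively on the constrained set.

For (b), projecting and orthonormalizing gives an $\cF$-measurable $\bY'\simeq\bY$ with $\bR^\top\bY'=0$ and $\bY'^\top\bY'=n\,\Id$. Let $\bP$ project onto the orthogonal complement of $\bE$. Given $\cF$, the matrix $\bO^\top\bY'$ has the law of $\bP\bN(n^{-1}\bN^\top\bP\bN)^{-1/2}$. This is equivalent to $\bN$, because $\Id-\bP$ has bounded rank.

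Part (c) follows from the conditional law of large numbers for bounded Lipschitz test functions, together with convergence of second moments.
\end{proof}

\begin{lemma}[{\cite[Theorem 5.17]{Mec19}}]\label{lem:conc}
Let $\bO$ be uniform on a product of connected components of orthogonal groups, each of order at least $n$. Let $f$ be $\ell$-Lipschitz in the Frobenius metric. Then
\[\mathbb P\big(|f(\bO)-\EE f(\bO)|\ge\eps\big)\le2\exp\big(-(n-2)\eps^2/(24\ell^2)\big).\]
\end{lemma}

\end{document}
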